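\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ppp}{\mathcal{P}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}\ }
\newcommand{\decprob}[3]{%
  \begin{center}\begin{minipage}{0.92\linewidth}
    \textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}\end{center}}

\title{A Short Hardness Proof for\\ (Coalitional) Exchange-Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is \emph{coalitional exchange-stable} if no group of agents can all gain by
passing their partners around a cycle, and \emph{exchange-stable} if no two agents can.
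Chen, Chmurovic, Jogl, and Sorge~[SAGT 2021] proved that the existence of a coalitional
exchange-stable matching is NP-complete to decide, even in the marriage setting with
complete and strict preferences, as Cechl\'arov\'a and Manlove~[Discrete Applied
Mathematics, 2005] had conjectured.

We prove this theorem by a direct reduction from \textsc{3-Coloring} that has six agents
per vertex and three kinds of preference lists. The same reduction covers
exchange-stability and the roommates setting. A second, independent reduction gives a short
proof of the companion theorem for preference lists of length at most three.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that people have been paired up and that each of them owns his or her place in a
pair, for instance a bed in a double room. Two people who would rather be together may then
have nowhere to go, but any two people can trade places. Alcalde~\cite{Alcalde} proposed to
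judge a matching by its resistance to such trades. The matching is \emph{exchange-stable}
if no trade between two agents benefits both, and \emph{coalitional exchange-stable} if no
cyclic trade of any length benefits all of its participants.

Matchings of either kind may fail to exist. For exchange-stability, Cechl\'arov\'a and
Manlove~\cite{CM} proved the existence question NP-complete in the marriage setting with
complete and strict preferences. They conjectured that the coalitional version is hard as
well, and Chen, Chmurovic, Jogl, and Sorge~\cite{CCJS} confirmed this. The difficulty is
that a reduction has to control trading cycles of every length, while complete preferences
allow any man to be matched with any woman.

\paragraph{Our contributions.}
We give a short, self-contained proof of the theorem of Chen et
al.\ (Theorem~\ref{thm:complete}). The idea is to give the two sides of the market separate
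tasks. Each vertex of a graph gets three men and three women, one woman per color. The
women's preferences do nothing but force these six agents to be matched among themselves.
One distinguished man per vertex thereby selects a color. The men's preferences make him
envy the distinguished man of a neighboring vertex exactly when the neighbor's color is at
most his own, and no man ever envies a man who holds a larger color. Colors are therefore
constant along any cycle of envy among the men, and such a cycle exists exactly when some
edge is monochromatic.

Chen et al.\ obtain, as an intermediate step, hardness for preference lists of length at
most three. Our proof does not pass through this result. So that nothing is lost, we also
give it a short proof (Theorem~\ref{thm:three}).

\paragraph{Related work.}
The closest work is that of Chen et al.~\cite{CCJS}, which contains the only earlier proofs
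of the two theorems that we know of. They reduce from a variant of \textsc{3SAT} in which
every literal occurs exactly twice. For each occurrence they use a fourteen-agent
\emph{switch-gadget}, and they trace the possible coalitions through each of its three
states. They then extend the short lists to complete ones and show that the gadgets still
behave as intended. Our proof of Theorem~\ref{thm:complete} needs none of these steps. Our
proof of Theorem~\ref{thm:three} does borrow from theirs: it selects one of three parallel
paths, as their clause-agents do, and Lemma~\ref{lem:switch} is a six-agent version of
their switch-gadget with three corresponding states. What we add there is the smaller
gadget and a choice of top-ranked agents that excludes all coalitions at once. We do not
revisit their algorithms or their results on sequences of swaps.

The switch-gadget in effect forbids two edges to be used together. Perfect matching under
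constraints of this kind is known to be hard; see Itai, Rodeh, and Tanimoto~\cite{IRT} and
Darmann et al.~\cite{DPSW}. Koana, Oh, and Yoneda~\cite{KOY} reduce graph coloring to a
different problem with an acyclic envy graph, in which vertices have preferences over colors
and the coloring is proper by definition. We use none of these results. The only fact taken
from the literature is the NP-hardness of \textsc{3-Coloring}~\cite{GJS}.

\paragraph{Organization.}
Section~\ref{sec:defi} fixes the notation and states the problems. Section~\ref{sec:hard}
treats complete preferences and then preferences of bounded length.
Section~\ref{sec:conclude} records a consequence of the proofs.

\section{Basic Definitions and Observations}\label{sec:defi}

We use the model of~\cite{CCJS} and write $[t]=\{1,\dots,t\}$. A \emph{preference
profile}~$\ppp$ consists of an \emph{acceptability graph}~$G(\ppp)$, whose vertices are
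called \emph{agents}, and, for each agent, a strict linear order~$\succ$ on its neighbors,
called its \emph{preference list}. The profile is \emph{bipartite} if the agents split into
a set~$U$ of \emph{men} and a set~$W$ of \emph{women} such that $|U|=|W|$ and every edge
joins a man and a woman. Preferences are \emph{complete} if $G(\ppp)$ is the complete
bipartite graph on $U$ and~$W$, or a complete graph. Inside a preference list, $\ord{S}$
stands for the agents of the set~$S$ in a fixed order, which is the same in all lists.

\paragraph{(Coalitional) exchange-stable matchings.}
Let $M$ be a matching in~$G(\ppp)$. We write $M(x)$ for the partner of agent~$x$, with
$M(x)=x$ if $x$ is unmatched, and call $M$ \emph{perfect} if nobody is unmatched. Every
agent prefers each of its neighbors to itself. Agent~$x$ \emph{envies} agent~$y$ if $M(y)$
is a neighbor of~$x$ whom $x$ prefers to~$M(x)$.

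An \emph{exchange-blocking coalition} (\emph{ebc}) is a directed cycle
$(x_0,\dots,x_{r-1})$, $r\ge 2$, of the envy relation. For $r=2$ it is an
\emph{exchange-blocking pair} (\emph{ebp}). A matching without ebps is
\emph{exchange-stable}, and a matching without ebcs is \emph{coalitional exchange-stable}.
The second property implies the first.

\begin{observation}[cf.~\cite{CCJS}]\label{obs:cycle}
Let $M$ be a perfect matching of a bipartite profile~$\ppp$. Then every ebc consists only
of men or only of women, and its members and their partners form a cycle in~$G(\ppp)$.
\end{observation}

\begin{proof}
If $x$ envies~$y$, then both are neighbors of~$M(y)$, so they are on the same side. An ebc
$(x_0,\dots,x_{r-1})$ thus gives the cycle
$(M(x_0),x_0,M(x_1),x_1,\dots,M(x_{r-1}),x_{r-1})$ on $2r\ge4$ distinct agents.
\end{proof}

\paragraph{Central problem definitions.}
Our main subject is the following problem.

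\decprob{Coalitional Exchange-Stable Marriage (CESM)}
{A bipartite preference profile~$\ppp$.}
{Is some matching of $\ppp$ coalitional exchange-stable?}

\noindent
The roommates version CESR allows arbitrary profiles. The problems ESM and ESR ask for an
exchange-stable matching instead. The prefix ``$3$-'' means that every list has at most
three entries and that the matching must be perfect. All of these problems are in NP, since
the envy relation of a given matching can be computed and tested for cycles, or for cycles
of length two, in polynomial time.

\section{Deciding (Coalitional) Exchange-Stability is NP-complete}\label{sec:hard}

Both of our reductions start from the following NP-complete problem~\cite{GJS}.

\decprob{3-Coloring}
{A simple undirected graph $H$ with vertex set $[n]$.}
{Does $H$ have a \emph{proper coloring}, that is, a map $\chi\colon[n]\to[3]$ with
$\chi(i)\neq\chi(j)$ for all $\{i,j\}\in E(H)$?}

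\subsection{Complete preferences}

\begin{theorem}[\cite{CCJS}; for exchange-stability, \cite{CM}]\label{thm:complete}
CESM, CESR, ESM, and ESR are NP-complete, and remain so when all preferences are complete
and strict.
\end{theorem}

\begin{proof}
Given a graph~$H$ on~$[n]$, we construct in polynomial time one bipartite profile that
serves for all four problems.

\step{The agents.}
For each vertex $i\in[n]$ there are three men, $U_i=\{a_i,b_i,b'_i\}$, and three women,
$W_i=\{w_i^1,w_i^2,w_i^3\}$. We call $c$ the \emph{color} of~$w_i^c$. Let
$N_i^c=\{w_j^c\mid \{i,j\}\in E(H)\}$ be the set of women of color~$c$ at the neighbors
of~$i$.

\step{The preference lists.}
For each $i\in[n]$, the lists are as follows, where ``rest'' stands for all remaining women
in any order.
\begin{align*}
  a_i\colon\quad & \ord{N_i^1}\succ w_i^1\succ \ord{N_i^2}\succ w_i^2\succ
                   \ord{N_i^3}\succ w_i^3\succ \text{rest},\\
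  b_i,\ b'_i\colon\quad & w_i^1\succ w_i^2\succ w_i^3\succ \text{rest},\\
  w_i^1,\ w_i^2,\ w_i^3\colon\quad & \ord{U_i}\succ \ord{U_1}\succ\dots\succ\ord{U_{i-1}}
                   \succ\ord{U_{i+1}}\succ\dots\succ\ord{U_n}.
\end{align*}
It suffices to show that a proper coloring yields a coalitional exchange-stable matching,
and that an exchange-stable matching yields a proper coloring.

\step{From a coloring to a matching.}
Let $\chi$ be a proper coloring. For each~$i$, match $a_i$ with~$w_i^{\chi(i)}$, and match
$b_i$ and~$b'_i$ with the other two women of~$W_i$. Suppose that this matching has an
ebc~$\rho$. By Observation~\ref{obs:cycle}, there are two cases.
\begin{itemize}
\item[--] \emph{$\rho$ consists of women.} A woman of $W_i$ envies only women of~$W_i$, so
  $\rho$ lies within one set~$W_i$. Its members then have the same list, and the one with
  the best partner envies none of the others, a contradiction.
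\item[--] \emph{$\rho$ consists of men.} Every woman whom a man prefers to his partner has
  a smaller color than that partner, with one exception: $a_i$ also prefers the women
  of~$N_i^{\chi(i)}$, who have the same color. So the color of the partner never increases
  along the cycle~$\rho$. It is therefore constant, and every step of~$\rho$ is an instance
  of the exception. Hence two consecutive members of~$\rho$ are men $a_i$ and~$a_j$ with
  $w_j^{\chi(j)}\in N_i^{\chi(i)}$. This says that $\{i,j\}\in E(H)$ and $\chi(i)=\chi(j)$,
  a contradiction.
\end{itemize}

\step{From a matching to a coloring.}
Let $M$ be exchange-stable. Then $M$ is perfect, since otherwise there would be an
unmatched man and an unmatched woman, and they would envy each other.

We claim that $M(W_i)=U_i$ for all~$i$. If not, take the largest~$i$ for which this fails.
As $|U_i|=|W_i|$, some woman $w\in W_i$ has her partner in a set~$U_j$ with $j\ne i$, and
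some woman $w'\notin W_i$ has her partner in~$U_i$. The claim fails for~$j$ too, so $j<i$.
Now $w$ ranks $U_i$ above~$U_j$ because $w\in W_i$, while $w'$ ranks $U_j$ above~$U_i$
because $j<i$ and $w'\notin W_i$. Thus $(w,w')$ is an ebp, a contradiction.

We can therefore define $\chi$ by $M(a_i)=w_i^{\chi(i)}$. If $\chi(i)=\chi(j)=c$ for an
edge~$\{i,j\}$ of~$H$, then $a_i$ prefers $w_j^c$ to~$w_i^c$ and $a_j$ prefers $w_i^c$
to~$w_j^c$, so $(a_i,a_j)$ is an ebp. Hence $\chi$ is proper.
\end{proof}

\begin{remark}
CESR and ESR stay hard if every agent has to rank \emph{all} other agents. Append to each
list above the other agents of the same side, in any order. This adds no envy to a matching
that pairs every man with a woman. Any other matching~$M$ has a man~$u$ with $M(u)\in U$
and a woman~$w$ with $M(w)\in W$, and then $(u,w)$ is an ebp. So the (coalitional)
exchange-stable matchings are the same as before.
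\end{remark}

\subsection{Preference lists of length at most three}

For short lists we use a small switch-gadget. It simulates two edges $\{u,w\}$
and~$\{u',w'\}$ of which a matching may contain at most one.

\begin{lemma}\label{lem:switch}
Suppose that a bipartite profile contains three men $p,u,u'$ and three women $q,w,w'$ with
the following lists, where each $*$ is some agent other than these six.
\[
\begin{array}{r@{\;\;}l@{\qquad\qquad}r@{\;\;}l}
  p\colon  & w\succ w'\succ q,   & q\colon  & p\succ u\succ u',\\
  u\colon  & {*}\succ q\succ w', & w\colon  & {*}\succ u'\succ p,\\
  u'\colon & {*}\succ q\succ w,  & w'\colon & {*}\succ u\succ p.
\end{array}
\]
If $M$ is perfect and exchange-stable, then the set of pairs of~$M$ within these six agents
is one of
\[
  S_0=\{\{p,q\}\},\qquad S=\{\{u,q\},\{p,w\}\},\qquad S'=\{\{u',q\},\{p,w'\}\}.
\]
\end{lemma}

\begin{proof}
The only edges within the six agents that avoid $p$ and~$q$ are $\{u,w'\}$ and~$\{u',w\}$.
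Suppose first that $\{p,q\}\in M$. If $M$ contained $\{u,w'\}$ or $\{u',w\}$, then $(p,u)$
or $(p,u')$, respectively, would be an ebp. So we get~$S_0$.

Otherwise $M(q)\in\{u,u'\}$ and $M(p)\in\{w,w'\}$. If $(M(q),M(p))$ were $(u,w')$
or~$(u',w)$, then $(q,w')$ or $(q,w)$, respectively, would be an ebp. So $M$ contains $S$
or~$S'$, and each of these covers an endpoint of $\{u,w'\}$ and an endpoint of~$\{u',w\}$.
\end{proof}

\begin{theorem}[\cite{CCJS}]\label{thm:three}
The problems $3$-CESM, $3$-CESR, $3$-ESM, and $3$-ESR are all NP-complete.
\end{theorem}

\begin{proof}
Given a graph~$H$ on~$[n]$, we again construct in polynomial time one bipartite
profile~$\ppp$ for all four problems. We begin with an auxiliary graph~$B$.

\step{The paths.}
For each vertex~$i$ of~$H$, of degree~$d$ say, $B$ has a man~$s_i$ and a woman~$t_i$. They
are joined by three paths $P_i^1,P_i^2,P_i^3$, each of the form
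\[
  (s_i,\ w_0,\ u_0,\ w_1,\ u_1,\ \dots,\ w_d,\ u_d,\ t_i)
\]
with its own \emph{inner} women~$w_k$ and men~$u_k$. We call $w_k$ and~$u_k$ \emph{twins},
and we call the edges that do not join twins \emph{links}. On each path, assign the $d$
links $\{u_{k-1},w_k\}$, $k\in[d]$, bijectively to the edges of~$H$ at~$i$.

For a map $\chi\colon[n]\to[3]$, call the paths $P_i^{\chi(i)}$ \emph{selected}. Let
$M_\chi$ consist of the links of the selected paths and the twin pairs of all other paths.
The matchings~$M_\chi$ are exactly the perfect matchings of~$B$, since the partner of~$s_i$
determines a perfect matching along all three paths at~$i$.

\step{The preference lists.}
Each of $s_i$ and~$t_i$ ranks its three neighbors in any order. Each inner agent ranks its
twin first and its other neighbor second. Then, for each edge $\{i,j\}$ of~$H$ and each
$c\in[3]$, take the links $\{u,w\}$ of~$P_i^c$ and $\{u',w'\}$ of~$P_j^c$ that are assigned
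to this edge, where $u$ and~$u'$ are the men. Delete both links, add new agents $p$
and~$q$, and give the six agents the lists of Lemma~\ref{lem:switch}, with $*$ being the
agent's twin. An inner agent lies on only one link, and hence in at most one gadget. So
$\ppp$ is a well-defined bipartite profile with lists of length at most three.

\step{From a coloring to a matching.}
Let $\chi$ be proper. Of the two deleted links of a gadget, $M_\chi$ contains neither, only
$\{u,w\}$, or only~$\{u',w'\}$. Using $S_0$, $S$, or~$S'$ instead, respectively, turns
$M_\chi$ into a perfect matching~$M$ of~$\ppp$.

Let $D$ be the set of inner agents of the unselected paths. These agents are matched among
themselves and have their first choices, so none of them is a member of an ebc or the
partner of a member. By Observation~\ref{obs:cycle}, an ebc would give a cycle in
$G(\ppp)-D$. But in every gadget, $D$ contains both of $u,w$ or both of~$u',w'$. What
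remains of the gadget is the edge~$\{p,q\}$, the path $(u,q,p,w)$, or the
path~$(u',q,p,w')$. Thus $G(\ppp)-D$ is a disjoint union of isolated edges and of the
selected paths with some links subdivided. It has no cycle, so $M$ is coalitional
exchange-stable.

\step{From a matching to a coloring.}
Let $M$ be perfect and exchange-stable. By Lemma~\ref{lem:switch}, it restricts to $S_0$,
$S$, or~$S'$ in each gadget. Replace these pairs by nothing, by~$\{u,w\}$, or
by~$\{u',w'\}$, respectively. The result is a perfect matching of~$B$, say~$M_\chi$, that
contains at most one of the two links of each gadget. So for $\{i,j\}\in E(H)$ and
$c\in[3]$, the paths $P_i^c$ and~$P_j^c$ are not both selected. Hence $\chi$ is proper.
\end{proof}

\section{Conclusion}\label{sec:conclude}

In both reductions, a $3$-colorable graph gives a perfect matching with no blocking
coalition of any size, while for every other graph each perfect matching has a blocking
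coalition of size two. The proofs therefore show NP-hardness for every stability notion that
lies between the two studied here, such as the absence of blocking coalitions of size at
most~$k$ for any $k\ge2$. They do not address the question of Chen et al.~\cite{CCJS} about
single-peaked or single-crossing preferences, although the freedom left in the men's lists
in Theorem~\ref{thm:complete} may be useful for it.

\end{document}
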